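\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{{\mathbb{H}^n}}
\newcommand{\Cn}{{\mathbb C}^n}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\leb}{\mathcal{L}^{2n+1}}
\newcommand{\st}{\operatorname{St}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rot}{\mathcal{R}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}

\begin{document}

\title[A parallelogram law and isodiametric sets]{A parallelogram law and
isodiametric sets in the Heisenberg group}
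\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Leonardi, Rigot and Vittone on sets of
maximal measure and given Carnot-Carath\'eodory diameter in the Heisenberg
group. The Lipschitz regularity of such a set is obtained by comparing it with
an intersection of balls. The solution of the problem among rotationally
invariant sets is read off from a single identity of parallelogram type. The
same identity gives the non-uniqueness results, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a theorem of Bieberbach~\cite{bieberbach} and Urysohn~\cite{urysohn}, no
subset of a Euclidean space has more volume than a ball of the same diameter.
Rigot~\cite{rigot} showed that this is false in the Heisenberg group
$\hn=\Cn\times\R$, with its Carnot-Carath\'eodory distance $d$ and the Lebesgue
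measure $\leb$. She also showed that the constant
\[
 C_I=\sup\big\{\leb(F)/(\diam F)^{2n+2}~;~0<\diam F<+\infty\big\}
\]
is attained, and that it is the factor relating $\leb$ to the
$(2n+2)$-dimensional Hausdorff measure. The compact sets attaining it are
called \textit{isodiametric}, and their class is denoted by $\I$. When only
\textit{rotationally invariant} sets are allowed to compete, the corresponding
class is denoted by $\I_\rot$.
\smallskip

Leonardi, Rigot and Vittone~\cite{lrv} proved two main theorems about these
classes. The first says that a set in $\I\cup\I_\rot$ is, up to a null set, the
region between two locally Lipschitz graphs over an open subset of $\Cn$. The
second says that the Steiner symmetrization of a set in $\I_\rot$ with diameter
$\lambda$ is the Euclidean convex hull $A_\lambda$ of
$\overline B(0,\lambda/2)$. These are Theorems~3.12 and~4.4 of~\cite{lrv}
(we use the numbering of the arXiv version). Our purpose is to prove both in a
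simpler way, with the same hypotheses and conclusions. See
Theorems~\ref{thm:reg} and~\ref{thm:rot}. The proofs start from the classical
description of the unit ball and use none of the results of~\cite{lrv}.
\smallskip

We begin with regularity. In~\cite{lrv} one first shows that each boundary point
of an isodiametric set is an endpoint of a diameter. This is used to place cones
inside and outside the set, with estimates depending on the length of the
vertical sections. Continuity, Lipschitz continuity and convexity in the
vertical direction are then established in turn. Here we replace the set by its
\textit{ball hull}, which has the same diameter and the same symmetries, and so
by maximality the same measure. The hull is an intersection of balls of equal
radius. Its upper and lower boundaries are therefore a minimum and a maximum of
explicit functions, and they inherit the regularity of these functions. The ball
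hull is a standard tool in convexity, see~\cite{mps}, and B\"or\"oczky and
Sagmeister~\cite{bs} use it for the isodiametric problem in spaces of constant
curvature.
\smallskip

For the second theorem, the argument of~\cite{lrv} relies on the regularity
theorem, on a lemma controlling the diameter under Steiner symmetrization, on
the extension of geodesics, and on a second order analysis of the profile of the
ball, which serves to compute $\diam A_\lambda$. We replace all four by one
identity. Consider the functions
\[
 Q_\vp([z,t])=\vp\cot\vp\,\|z\|^2+\vp\,t~,\qquad |\vp|<\pi~.
\]
Their supremum is the squared distance from the origin. This is known: the
functions come from the work of Gaveau~\cite{gaveau} and of Beals, Gaveau and
Greiner~\cite{bgg}, and Li~\cite{li} proves the supremum formula for a large
class of groups of step two. We observe that $A_2$ is cut out by the
inequalities $Q_\vp\leq1$ with $|\vp|<\pi/2$, that is, by half the range of
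parameters needed for a ball. On the other hand, the \textit{parallelogram law}
of Lemma~\ref{lem:par} says that
\[
 Q_{2\vp}(q^{-1}\cdot p)\leq 2Q_\vp(p)+2Q_{-\vp}(q)~,
\]
and that the difference is an explicit square. The inequality shows that $A_2$
has diameter $2$. The vanishing of the square shows that no rotationally
invariant competitor has a longer vertical section. The rotation that makes the
square vanish is the one found in the proof of \cite[Theorem~4.4]{lrv} by means
of a lemma of Juillet~\cite{juillet}.
\smallskip

Estimating the square from below, we also recover the perturbations of
$A_\lambda$ constructed in~\cite{lrv}, now with numerical bounds, and the
non-uniqueness results that follow from them. See Proposition~\ref{prop:pert}
and Corollary~\ref{cor:nonunique}. We do not address the question of whether
$A_\lambda$ belongs to $\I$.
\smallskip

Section~\ref{sec:prelim} contains the definitions, the parallelogram law and
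the two operations on sets that we need. Regularity is proved in
Section~\ref{sec:reg}. Section~\ref{sec:rot}, which does not depend on
Section~\ref{sec:reg}, treats rotationally invariant sets.

\section{Notation and preliminary results}
\label{sec:prelim}

\subsection{The group and its distance}
For $z,w\in\Cn$ we write $z\overline w=\sum_j z_j\overline w_j$ and
$\|z\|^2=z\overline z$. The product in $\hn=\Cn\times\R$ is
\[
 [z,t]\cdot[w,s]=[z+w,\,t+s+2\im z\overline w]~.
\]
Thus for $p=[z,t]$ and $q=[w,s]$,
\begin{equation}\label{e:diff}
 q^{-1}\cdot p=[z-w,\,t-s+2\im z\overline w]~.
\end{equation}
We also write $q=[z_q,t_q]$ and $\pr(q)=z_q$. The \textit{section} of a set $F$
over $z\in\Cn$ is $F_z=\{t\in\R~;~[z,t]\in F\}$. The set $F$ is
\textit{$t$-convex} if all its sections are intervals.
\smallskip

With $z_j=x_j+iy_j$, the distance $d$ is the sub-Riemannian distance for which
the fields $\p_{x_j}+2y_j\p_t$ and $\p_{y_j}-2x_j\p_t$ form an orthonormal
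horizontal frame. It induces the Euclidean topology, and its closed balls
$\overline B(q,\lambda)$ are compact. Both $d$ and $\leb$ are invariant under
left translations and under the rotations
\[
 r_\theta([z,t])=[(e^{i\theta_1}z_1,\dots,e^{i\theta_n}z_n),t]~,
 \qquad\theta\in\R^n~.
\]
The dilation $\delta_\lambda([z,t])=[\lambda z,\lambda^2t]$ multiplies $d$ by
$\lambda$ and $\leb$ by $\lambda^{2n+2}$.
\smallskip

Let $\rot$ be the class of sets invariant under every $r_\theta$, and define
$C_{I,\rot}$ like $C_I$, with $F$ restricted to $\rot$. Both constants are
positive, since balls centered at $0$ compete. The class $\I_\rot$ consists of
the compact sets $E\in\rot$ with $\diam E>0$ and
$\leb(E)=C_{I,\rot}(\diam E)^{2n+2}$.

\subsection{Balls}
For $\vp\in[0,\pi]$ let
\[
 \rho(\vp)=\frac{\sin\vp}{\vp}~,\qquad
 g(\vp)=\frac{2\vp-\sin2\vp}{2\vp^2}~,
\]
with $\rho(0)=1$ and $g(0)=0$. These functions are smooth, $\rho$ maps
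$[0,\pi]$ onto $[0,1]$, and $\rho'<0$ on $(0,\pi]$. Hence
$h=g\circ\rho^{-1}$ is continuous on $[0,1]$, of class $C^1$ on $[0,1)$, and
$h(1)=0$. The classical description of the unit ball
(see~\cite{gaveau,ambrig,juillet}) is
\begin{equation}\label{e:unitball}
 \overline B(0,1)=\{[z,t]~;~\|z\|\leq1,~|t|\leq h(\|z\|)\}~.
\end{equation}
By dilation and~\eqref{e:diff},
\begin{equation}\label{e:ball}
 \overline B(q,\lambda)=\{[z,t]~;~\|z-z_q\|\leq\lambda,~
 b_q^-(z)\leq t\leq b_q^+(z)\}~,
\end{equation}
where
\[
 b_q^\pm(z)=t_q-2\im z\overline z_q\pm\lambda^2h(\|z-z_q\|/\lambda)~.
\]

Note that $\rho(\pi/2)=g(\pi/2)=2/\pi$, so $h(2/\pi)=2/\pi$. Let $l$ be equal to
$2/\pi$ on $[0,2/\pi]$ and to $h$ on $[2/\pi,1]$, and put
\[
 A=\{[z,t]~;~\|z\|\leq1,~|t|\leq l(\|z\|)\}~,\qquad
 A_\lambda=\delta_{\lambda/2}(A)~.
\]
These are the sets $A_\lambda$ of~\cite{lrv}. They are compact and belong to
$\rot$.

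\subsection{The parallelogram law}
Let $Q_\vp$ be as in the introduction, with $Q_0([z,t])=\|z\|^2$. One
computation describes both the ball and the set $A$ in terms of these functions.

\begin{lem}\label{lem:sup}
For every $p\in\hn$,
\begin{itemize}
\item[(i)] $d(0,p)^2=\sup_{|\vp|<\pi}Q_\vp(p)$;
\item[(ii)] $p\in A$ if and only if $Q_\vp(p)\leq1$ for all $|\vp|<\pi/2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p=[z,t]$, $r=\|z\|$ and $a\in\{\pi/2,\pi\}$. The inequalities
$Q_\vp(p)\leq1$, $|\vp|<a$, say that $r\leq1$ and
\[
 |t|\leq\inf_{0<\vp<a}k(\vp)~,\qquad\text{where }
 k(\vp)=\frac1\vp-r^2\cot\vp~.
\]
Suppose $r\leq1$ and let $\psi=\rho^{-1}(r)$. Since
$k'(\vp)=(r^2-\rho(\vp)^2)/\sin^2\vp$, the function $k$ decreases on $(0,\psi)$
and increases on $(\psi,\pi)$. Moreover
\[
 k(\psi)=\frac1\psi-\frac{\sin\psi\cos\psi}{\psi^2}=g(\psi)=h(r)~,
\]
where $k(\psi)$ is understood as a limit if $\psi$ is $0$ or $\pi$.

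For $a=\pi/2$ the infimum is therefore $h(r)$ if $r\geq2/\pi$, and
$k(\pi/2)=2/\pi$ otherwise. This is (ii). For $a=\pi$ the infimum is $h(r)$, so
by~\eqref{e:unitball} the two sides of (i) are at most $1$ at the same points.
Both sides are nonnegative and are multiplied by $\lambda^2$ under
$\delta_\lambda$. Hence they are equal.
\end{proof}

The function $Q_\vp$ is convex in the Euclidean sense when $|\vp|<\pi/2$. So $A$
is convex and contains $\overline B(0,1)$, and in particular it is the closure
of its interior. The set $A\setminus\overline B(0,1)$ lies in the cylinder
$\{\|z\|\leq2/\pi,\ |t|\leq2/\pi\}$, which is the convex hull of the subset
$\{\|z\|=|t|=2/\pi\}$ of the ball. Thus $A$ is the convex hull of
$\overline B(0,1)$.

\begin{lem}\label{lem:par}
For $p=[z,t]$, $q=[w,s]$ and $|\vp|<\pi/2$,
\begin{equation}\label{e:par}
 Q_{2\vp}(q^{-1}\cdot p)+\frac{2\vp}{\sin2\vp}\,
 \big\|e^{i\vp}z+e^{-i\vp}w\big\|^2=2Q_\vp(p)+2Q_{-\vp}(q)~,
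\end{equation}
where the positive factor $2\vp/\sin2\vp$ is taken to be $1$ at $\vp=0$.
\end{lem}

\begin{proof}
For $\vp=0$ this is the Euclidean parallelogram law. Otherwise put
$N=\|z\|^2+\|w\|^2$. By~\eqref{e:diff}, the two terms on the left, divided by
$2\vp$, are
\begin{gather*}
 N\cot2\vp-2\cot2\vp\,\re z\overline w+2\im z\overline w+t-s~,\\
 \frac{N}{\sin2\vp}+2\cot2\vp\,\re z\overline w-2\im z\overline w~.
\end{gather*}
Since $\cot2\vp+1/\sin2\vp=\cot\vp$, their sum is $N\cot\vp+t-s$. This is the
right-hand side divided by $2\vp$.
\end{proof}

The algebra in this proof is familiar from mechanics. It is the completion of
the square by which one composes two actions of a particle in a constant
magnetic field.

\subsection{Two operations on sets}
Fix $\lambda>0$. For a nonempty compact set $S$, define the compact set
\[
 S^*=\bigcap_{q\in S}\overline B(q,\lambda)~.
\]
When $\diam E=\lambda$, the set $E^{**}$ is called the \textit{ball hull} of $E$.

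\begin{lem}\label{lem:hull}
Let $E$ be compact with $\diam E=\lambda$. Then $E\subset E^{**}\subset E^*$ and
$\diam E^{**}=\lambda$. If $E\in\rot$, then $E^{**}\in\rot$.
\end{lem}

\begin{proof}
We have $E\subset E^*$, and the operation $*$ reverses inclusions, so
$E^{**}\subset E^*$. The symmetry of $d$ gives $E\subset E^{**}$. A point of
$E^{**}$ is within distance $\lambda$ of every point of $E^*$, and so of every
point of $E^{**}$. Finally, $*$ commutes with the isometries $r_\theta$.
\end{proof}

The \textit{Steiner symmetrization} of a compact set $F$ is
\[
 \st F=\{[z,t]~;~z\in\pr(F),~2|t|\leq\mathcal L^1(F_z)\}~.
\]
An open set containing $F_z$ contains $F_w$ for all $w$ near $z$. Hence
$z\mapsto\mathcal L^1(F_z)$ is upper semicontinuous and $\st F$ is compact. By
Fubini's theorem, $\leb(\st F)=\leb(F)$.

\section{Regularity of isodiametric sets}
\label{sec:reg}

We first describe an arbitrary intersection of balls of radius $\lambda$.

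\begin{lem}\label{lem:inter}
Let $S$ be compact and nonempty. There are a compact set $D\subset\Cn$ and
continuous functions $F^\pm:D\to\R$ such that
\[
 S^*=\{[z,t]~;~z\in D,~F^-(z)\leq t\leq F^+(z)\}~.
\]
The set $V=\{z\in D~;~F^-(z)<F^+(z)\}$ is open in $\Cn$, and $F^\pm$ are locally
Lipschitz on $V$.
\end{lem}

\begin{proof}
The function $m(z)=\max_{q\in S}\|z-z_q\|$ is continuous on $\Cn$.
By~\eqref{e:ball}, the formula for $S^*$ holds with
\[
 D=\{m\leq\lambda\}~,\qquad F^+=\min_{q\in S}b_q^+~,\qquad
 F^-=\max_{q\in S}b_q^-~.
\]
The maps $(z,q)\mapsto b_q^\pm(z)$ are uniformly continuous on the compact set
$D\times S$, so $F^\pm$ are continuous.

If $m(z)=\lambda$, then $b_q^+(z)=b_q^-(z)$ for some $q\in S$, because $h(1)=0$.
In that case $F^+(z)\leq F^-(z)$. So $V$ is contained in the open set
$\{m<\lambda\}$, and $V$ is open by continuity. For $r<\lambda$, the function $h$
is Lipschitz on $[0,r/\lambda]$. Hence the functions $b_q^\pm$, $q\in S$, have a
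common Lipschitz constant on $\{m<r\}$, and this constant also serves for
$F^\pm$.
\end{proof}

For a compact set $E$ and $z\in\pr(E)$, put $f^-(z)=\min E_z$ and
$f^+(z)=\max E_z$. As in~\cite{lrv}, let
\begin{gather*}
 U=\{z\in\pr(E)~;~f^-(z)<f^+(z)\}~,\\
 \hat E=\{[z,t]~;~z\in\overline U,~f^-(z)\leq t\leq f^+(z)\}~.
\end{gather*}

\begin{thm}\label{thm:reg}
Let $E\in\I\cup\I_\rot$. Then:
\begin{itemize}
\item[(i)] $E$ is $t$-convex;
\item[(ii)] $U$ is open in $\Cn$, and $f^\pm$ are continuous on $\pr(E)$ and
locally Lipschitz on $U$;
\item[(iii)] $\hat E=\overline{\interior E}$, $\leb(\hat E)=\leb(E)$, and
\begin{gather*}
 \interior E=\interior\hat E=\{[z,t]~;~z\in U,~f^-(z)<t<f^+(z)\}~,\\
 \p\hat E=\{[z,f^\pm(z)]~;~z\in\overline U\}~;
\end{gather*}
\item[(iv)] $\diam\hat E=\diam E$, and $\hat E$ belongs to $\I$ if $E$ does, and
to $\I_\rot$ if $E$ does.
\end{itemize}
\end{thm}

\begin{proof}
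Let $\lambda=\diam E$ and $K=E^{**}$. By Lemma~\ref{lem:hull}, $K$ contains $E$
and is a competitor with the same diameter, so $\leb(K\setminus E)=0$. Apply
Lemma~\ref{lem:inter} to $S=E^*$, for which $S^*=K$, and consider the open set
\begin{equation}\label{e:W}
 W=\{[z,t]~;~z\in V,~F^-(z)<t<F^+(z)\}~.
\end{equation}
The set $W\setminus E$ is open and null, hence empty. As $E$ is closed, it
follows that $E_z=K_z$ for $z\in V$. For $z\in\pr(E)\setminus V$ the section $K_z$
is a single point, so again $E_z=K_z$. Thus $E$ is $t$-convex, $U=V$, and
$f^\pm=F^\pm$ on $\pr(E)$. This proves (i) and (ii).

Statement (iii) follows from (i) and (ii). Indeed, the set displayed there is
$W$, which is open, and $W\subset\hat E\subset E$. Every point of
$E\setminus W$ is an endpoint of a section, so it is not interior to $E$. Hence
$\interior E=\interior\hat E=W$. By the continuity of $f^\pm$, the set $\hat E$
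is the closure of $W$, and $\p\hat E=\hat E\setminus W$ is the union of the two
graphs over $\overline U$. Each section of $E\setminus W$ has at most two points,
so $\leb(E)=\leb(W)=\leb(\hat E)$.

Finally, $\hat E=\overline{\interior E}$ is compact, has positive measure, and
belongs to $\rot$ if $E$ does. It is a subset of $E$ with the same measure. Its
diameter cannot be smaller than that of $E$, since $E$ maximizes the ratio
$\leb(F)/(\diam F)^{2n+2}$. This proves (iv).
\end{proof}

\begin{rmk}
In \cite[Theorem~3.3]{lrv}, properties (ii) and (iii) are also proved for any
compact $t$-convex set $E$ in which every boundary point is at distance
$\lambda=\diam E$ from some point of $E$. Lemma~\ref{lem:inter} gives this as
well. We may assume $\lambda>0$. Take $S=E$, so that $E\subset S^*$, and define
$W$ by~\eqref{e:W}. If $p\in W$ and $q\in E$, then
$q\cdot\delta_\mu(q^{-1}\cdot p)\in W\subset\overline B(q,\lambda)$ for some
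$\mu>1$, so $d(p,q)<\lambda$. Hence $\p E$ does not meet $W$. It follows that
$U\subset V$, that $f^\pm=F^\pm$ on $U$, and that $E\cap W$ is open. By
$t$-convexity $U=\pr(E\cap W)$, so $U$ is open. At a point of
$\pr(E)\setminus U$, the lower semicontinuous function $f^-$ agrees with the
upper semicontinuous function $f^+\geq f^-$, so both are continuous there. This
gives (ii), and (iii) follows as above.
\end{rmk}

\section{The problem for rotationally invariant sets}
\label{sec:rot}

We use the parallelogram law twice: first by dropping the square, and then by
making it vanish. Dilations commute with Steiner symmetrization and preserve
the classes $\rot$ and $\I_\rot$. So in each proof we may take the diameter
$\lambda$ to be $2$, in which case $A_\lambda=A$.

\begin{prop}\label{prop:diam}
The set $A_\lambda$ has diameter $\lambda$.
\end{prop}

\begin{proof}
Let $p,q\in A$. By Lemma~\ref{lem:sup} and~\eqref{e:par},
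\[
 d(p,q)^2=\sup_{|\vp|<\pi/2}Q_{2\vp}(q^{-1}\cdot p)
 \leq\sup_{|\vp|<\pi/2}\big(2Q_\vp(p)+2Q_{-\vp}(q)\big)\leq4~.
\]
If $p=[z,0]$ and $q=[-z,0]$ with $\|z\|=1$, then $Q_0(q^{-1}\cdot p)=4$, so
equality holds.
\end{proof}

\begin{prop}\label{prop:sections}
If $F\in\rot$ is compact and $\diam F=\lambda>0$, then $\st F\subset A_\lambda$.
\end{prop}

\begin{proof}
Let $z\in\pr(F)$, $t=\max F_z$, $s=\min F_z$ and $|\vp|<\pi/2$. The points
$p=[z,t]$ and $q=[-e^{2i\vp}z,s]$ belong to $F$, and for them the square
in~\eqref{e:par} is zero. Therefore
\[
 4\geq d(p,q)^2\geq Q_{2\vp}(q^{-1}\cdot p)=2Q_\vp(p)+2Q_{-\vp}(q)
 =4\,Q_\vp\Big(\Big[z,\frac{t-s}2\Big]\Big)~.
\]
By Lemma~\ref{lem:sup}(ii), $[z,(t-s)/2]\in A$. This means that $\|z\|\leq1$ and
$t-s\leq2\,l(\|z\|)$. Since $\mathcal L^1(F_z)\leq t-s$, the result follows.
\end{proof}

\begin{thm}\label{thm:rot}
The set $A_\lambda$ belongs to $\I_\rot$ for every $\lambda>0$. If
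$E\in\I_\rot$, then $\st E=A_{\diam E}$. In particular $\st E\in\I_\rot$ and
$\diam(\st E)=\diam E$.
\end{thm}

\begin{proof}
If $F\in\rot$ has diameter $2$, Proposition~\ref{prop:sections} applies to its
closure and gives
\[
 \leb(F)\leq\leb(\overline F)=\leb(\st\overline F)\leq\leb(A)~.
\]
By Proposition~\ref{prop:diam}, it follows that $A\in\I_\rot$. Now let
$E\in\I_\rot$ have diameter $2$. Then $\st E$ is a closed subset of $A$ with
measure $\leb(E)=\leb(A)$. So it contains $\interior A$, whose closure is $A$.
\end{proof}

\begin{rmk}
Only the rotations $[z,t]\mapsto[e^{i\theta}z,t]$, $\theta\in\R$, were used.
Proposition~\ref{prop:sections} and Theorem~\ref{thm:rot} therefore remain true
when $\rot$ is replaced by the class of sets invariant under this circle action.
For $n\geq2$ this class is larger than $\rot$.
\end{rmk}

We turn to non-uniqueness. For $f:\Cn\to\R$, let
\[
 A_{\lambda,f}=\{[z,t+f(z)]~;~[z,t]\in A_\lambda\}~.
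\]
The next statement contains \cite[Proposition~4.5]{lrv}, and shows that the
unspecified constant $r$ there can be taken equal to $1/(2\pi)$.

\begin{prop}\label{prop:pert}
Suppose that $\lip(f)\leq\lambda/8$ and that $f(z)=0$ for
$\|z\|\geq\lambda/(2\pi)$. Then $A_{\lambda,f}$ has the same measure and the same
diameter as $A_\lambda$.
\end{prop}

\begin{proof}
Take $\lambda=2$ and put $R=2/\pi$. The measures agree by Fubini's theorem. The
points $[z,0]$ with $\|z\|=1$ are not moved, so $\diam A_{2,f}\geq2$.

Let $p=[z,t]$ and $q=[w,s]$ lie in $A$. We must show that the shifted points
$[z,t+f(z)]$ and $[w,s+f(w)]$ are at distance at most $2$. If $f(z)=f(w)=0$,
this is Proposition~\ref{prop:diam}. So we may assume, by symmetry, that
$\|z\|\leq R/2$. By Lemma~\ref{lem:sup}(i) and~\eqref{e:diff}, it suffices to
prove that
\begin{equation}\label{e:goal}
 2\vp\,(f(z)-f(w))\leq4-Q_{2\vp}(q^{-1}\cdot p)\qquad\text{for }0<|\vp|<\pi/2~,
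\end{equation}
the case $\vp=0$ being unaffected by $f$.

Put $c=\cos\vp$ and $u=\|w-z\|$. Since $|t|\leq2/\pi$, every point $[z',t]$ with
$\|z'\|=R$ lies in $A$. Hence
\[
 2-2Q_\vp(p)\geq2\vp\cot\vp\,(R^2-\|z\|^2)
 =\frac{2\vp}{\sin2\vp}\,2c^2(R^2-\|z\|^2)~.
\]
We also have $Q_{-\vp}(q)\leq1$ and
\[
 \|e^{i\vp}z+e^{-i\vp}w\|^2=\|2cz+e^{-i\vp}(w-z)\|^2\geq(u-2c\|z\|)^2~.
\]
Insert these three bounds in~\eqref{e:par}. Using
$2c^2R^2+u^2\geq2\sqrt2\,cRu$ and $\|z\|\leq R/2$, we get
\begin{align*}
 4-Q_{2\vp}(q^{-1}\cdot p)
 &\geq\frac{2\vp}{\sin2\vp}\,\big(2c^2R^2+u^2-4c\|z\|u\big)\\
 &\geq\frac{2\vp}{\sin\vp}\,(\sqrt2-1)Ru\;\geq\;2|\vp|\,(\sqrt2-1)Ru~.
\end{align*}
As $(\sqrt2-1)R>1/4\geq\lip(f)$, this proves~\eqref{e:goal}.
\end{proof}

The two corollaries drawn in~\cite{lrv} now follow in the same way as there.
For the second we use the fact that $\I\neq\emptyset$, which is
\cite[Theorem~3.1]{rigot}.

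\begin{cor}\label{cor:nonunique}
\textup{(i)} Some $E\in\I_\rot$ is not a left translate of $A_{\diam E}$.

\textup{(ii)} Some $E\in\I$ has no left translate in $\rot$.
\end{cor}

\begin{proof}
Let $f$ be as in Proposition~\ref{prop:pert}, with $\lambda=2$, and suppose that
$p\cdot A_{2,f}\in\rot$. The projection of this set is the closed unit ball of
$\Cn$ centered at $z_p$, so $z_p=0$. Its section over $z$ then has midpoint
$t_p+f(z)$. Consequently $f$ is even, and if $p\cdot A_{2,f}=A$, then $f=0$.

For (i), take $E=A_{2,f}$ with $f$ radial and nonzero. This set belongs to
$\I_\rot$ by Theorem~\ref{thm:rot} and Proposition~\ref{prop:pert}.

For (ii), note that $\I$ is invariant under left translations. If
$\I\cap\rot=\emptyset$, any element of $\I$ will do. Otherwise $C_I=C_{I,\rot}$,
so all the sets $A_{2,f}$ above belong to $\I$, and we take $f$ not even.
\end{proof}

\end{document}
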